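\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{aspta}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{The doubling dimension of finite mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixtures of $q$ standard Gaussian densities on $\R^d$, with means in a ball
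of radius $T\ge1$, are shown to have Hellinger doubling dimension
$O(qd\log(2T\min\{d,\log 3q\}))$. The logarithmic factor cannot be removed,
even for $T=1$: in a wide range of $d$ the dimension has order
$qd\log\log q$, which exceeds the number of parameters. For general smooth
densities we find the optimal exponent in the local entropy bound of Gassiat
and van Handel, and show that no bound uniform in the center can hold.
\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of a metric space $X$, let $N(S,\delta)$ be the least number
of closed balls of radius $\delta$ that cover $S$. The \emph{doubling
dimension} of $X$ is
$$
 \dim X=\sup_{x\in X}\sup_{\eps>0}\log_2N(B(x,\eps),\eps/2).
$$
When $X$ is described by $n$ real parameters, one expects $\dim X$ to have
order $n$. Volume comparison confirms this if the parametrization is
bi-Lipschitz with bounded distortion. At a singular point, however, small
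balls need not resemble Euclidean ones, and the supremum over $x$ takes every
singularity into account.

We study this question for the class of location mixtures
$$
 \M_q=\bigg\{\sum_{j=1}^q\pi_jf_0(\,\cdot-\theta_j):
 \pi_j\ge0,\ \sum_{j=1}^q\pi_j=1,\ \theta_j\in\Theta\bigg\},
$$
where $f_0$ is a positive probability density on $\R^d$ and
$\Theta=\{\theta\in\R^d:|\theta|<T\}$. The metric is the Hellinger distance
$h(f,g)=\|\sqrt f-\sqrt g\|_{L^2}$. There are $(d+1)q-1$ parameters, and the
parametrization degenerates whenever weights vanish or locations collide.

Gassiat and van Handel \cite[Theorem 3.3]{GvH} proved that, for smooth $f_0$
and a fixed mixture $f^\star$,
\begin{equation}\label{eq:gvh}
 N(B(f^\star,\eps),\delta)\le(C^\star\eps/\delta)^{10(d+1)q+1},
 \qquad\delta\le\eps,
\end{equation}
and in fact that this holds for bracketing numbers. The constant $C^\star$
depends on $f^\star$ through a compactness argument, so \eqref{eq:gvh} does
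not bound $\dim\M_q$. For Gaussian $f_0$ it also grows like $e^{CT^2}$.
They left open whether the dependence on $f^\star$ can be removed, whether the
dependence on $T$ can be made polynomial, and how far the exponent can be
lowered.

For Gaussian mixtures with bounded $T$, Doss, Wu, Yang and Zhou \cite{DWYZ}
compared $h$ with a distance between moment tensors. This gave a bound uniform
in $f^\star$, namely $\dim\M_q\lesssim q^4d+(2q)^{2q+2}$. For $d=1$, sharp
local bracketing bounds for finite Gaussian mixtures were recently obtained by
Hundrieser and Manole \cite{HM}. When the components are fixed and only the
weights vary, the local Hellinger entropy was determined by Compton, Lugosi,
Mourtada, Qian and Zhivotovskiy \cite{CLMQZ}.

Our main result, Theorem \ref{thm:upper}, states that Gaussian mixtures satisfy
$$
 N(B(f^\star,\eps),\delta)\le
 \big(2T\min\{d,\log3q\}\,\eps/\delta\big)^{Cqd}
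$$
for every $f^\star$ and $T\ge1$, with a universal constant $C$. This answers
the first two questions in the Gaussian case. For fixed $T$, it shows that
$\dim\M_q$ is linear in $q$ in each dimension, and is $O(qd\log\log3q)$ in all
dimensions at once. The natural guess is then that $\dim\M_q\asymp qd$.
Theorem \ref{thm:lower} disproves it:
$$
 \dim\M_q\asymp qd\log\log q\qquad\text{when}\quad
 (\log q)^{10}\le d\le e^{(\log q)^{1/3}}.
$$
For general smooth $f_0$, Theorem \ref{thm:general} replaces the exponent in
\eqref{eq:gvh} by its optimal value $(d+1)q-1$. In that generality the
constant must depend on $f^\star$ (Example \ref{ex:rough}).

Let us indicate how the main bound is proved. Two mixtures can share of order
$q$ moments, so Taylor expansion produces polynomials of degree $q$ and loses
a factor $\log q$ in the entropy. We look instead at the Bargmann transform of
the difference of two mixtures, which is a function on $\C^d$. It may be
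spread over a large region, but we show that it is concentrated near a
\emph{connected} set of $O(q)$ points, and there are few such sets. Once the
set is fixed, its distant parts can be folded together with little
interference. In low dimension we fold onto a random complex torus, and in
high dimension we use a random projection. The folded problem has low
algebraic complexity, and a general rank argument, given in section
\ref{sec:rank}, bounds its entropy. Section \ref{sec:mix} contains the precise
statements and their proofs.

By the theory of Le Cam and Birg\'e, the doubling dimension bounds the minimax
risk of density estimation (see \cite{DWYZ}). The statistical consequences of
our results are recorded in Remark \ref{rem:stat}.

Unless stated otherwise, $C$ and $c$ are positive universal constants whose
values may change from line to line, and $C_0$ is a universal constant that is
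chosen large enough wherever it is introduced.

\section{From polynomial growth to entropy}\label{sec:rank}

For a vector space $\W$ of complex functions on $\Theta$, let $\W^j$ be the
span of all products of $j$ of its elements. If $\dim\W^j$ grows slowly, then
$\W$ cannot distinguish many measures with few atoms.

\begin{theorem}\label{thm:rank}
Let $k,D\in\mathbb N$, $A\ge1$ and $0<\delta\le1$, and suppose that
$$
 \dim\W^j\le k\,\big(A(1+j/D)\big)^D\qquad\text{for all }j\ge1.
$$
Let $x_1,\ldots,x_M$ be points in the unit ball of a Hilbert space with mutual
distances at least $\delta$. Suppose there are complex measures $\sigma_a$ on
$\Theta$ with at most $k$ atoms, functions $G_a\in\W$ and numbers $c_a$ such
that
\begin{equation}\label{eq:test}
 \bigg|c_a+\int G_a\,d\sigma_b-\langle x_b,x_a\rangle\bigg|
 \le\frac{\delta^2}{100}\qquad\text{for all }a,b\le M.
\end{equation}
Then $M\le(2A/\delta)^{CkD}$.
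\end{theorem}

\begin{remark}
Covering bounds for polynomial images, such as those of \cite{ZK}, involve the
ambient dimension, which is absent here. It will also be important that the
factor $k$ in the hypothesis costs nothing, because the atoms are unordered.
Raising a Gram matrix to an entrywise power is a standard device \cite{Alon}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Lagrange's identity, the unit vectors $(1,x_a)/\sqrt{1+\|x_a\|^2}$ have
pairwise inner products of modulus at most $1-\delta^2/8$. Hence
$$
 B_{ab}=\frac{1+c_a+\int G_a\,d\sigma_b}
 {\sqrt{(1+\|x_a\|^2)(1+\|x_b\|^2)}}
$$
satisfies $B_{aa}\ne0$ and $|B_{ab}|\le(1-\delta^2/10)|B_{aa}|$ for $a\ne b$.
For $n=\max\{kD,\lceil10\delta^{-2}\log M\rceil\}$ the matrix $(B_{ab}^n)$ is
strictly diagonally dominant. The $M$ functions
$$
 (w_i,\theta_i)_{i\le k}\mapsto
 \Big(1+c_a+\sum_{i=1}^kw_iG_a(\theta_i)\Big)^n
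$$
are therefore linearly independent.

Each of them is a linear combination of symmetrized products
$\prod_iw_i^{j_i}e_i(\theta_i)$, where $\sum j_i\le n$ and $e_i$ lies in a
fixed basis of $\W^{j_i}$ (with $e_i=1$ if $j_i=0$). These products are
indexed by multisets of at most $k$ pairs $(j,e)$ with $j\ge1$ and
$\sum j\le n$. For $0<x<1$ and $0<y\le\frac12$, it follows that
$$
 M\le x^{-n}y^{-k}\prod_{j\ge1}(1-yx^j)^{-\dim\W^j}
 \le x^{-n}y^{-k}\exp\Big(2y\sum_{j\ge1}x^j\dim\W^j\Big).
$$
Put $\beta=2n/(kD)$, $x=e^{-2/\beta}$ and $y=A^{-D}\beta^{-D-1}$. As
$(1+j/D)^D\le\beta^De^{j/\beta}$, the last sum is at most $k/y$, and so
$M\le(e^3A\beta^2)^{kD}$. Thus $m=(\log M)/(kD)$ satisfies
$m\le3+\log A+2\log(2+20m/\delta^2)$, which forces $m\le C\log(2A/\delta)$.
\end{proof}

\section{The doubling dimension of mixtures}\label{sec:mix}

\subsection{Definitions and main results}

We write $f_\theta=f_0(\,\cdot-\theta)$ and
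$f_\sigma=\int f_\theta\,\sigma(d\theta)$, and
$B(f^\star,\eps)=\{f\in\M_q:h(f,f^\star)\le\eps\}$. The balls in a cover have
their centers in $\M_q$. The standard Gaussian density on $\R^d$ is denoted
by $\phi$.

\begin{theorem}\label{thm:upper}
Let $f_0=\phi$ and $T\ge1$. For all $q,d\ge1$, every probability density
$f^\star$ and all $0<\delta\le\eps$,
$$
 N(B(f^\star,\eps),\delta)\le
 \bigg(\frac{2T\min\{d,\log3q\}\,\eps}{\delta}\bigg)^{Cqd}.
$$
In particular, $\dim\M_q\le Cqd\log(2T\min\{d,\log3q\})$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $f_0=\phi$ and $T\ge1$. If $q\ge C_0$ and
$(\log q)^{10}\le d\le e^{(\log q)^{1/3}}$, then
$\dim\M_q\ge c\,qd\log\log q$.
\end{theorem}

For general $f_0$ we work in the setting of \cite{GvH}. Fix
$f^\star=\sum_{i=1}^{q^\star}\pi_i^\star f_{\theta_i^\star}$ with positive
weights and distinct $\theta_i^\star\in\Theta$, and let
$E_j=\sup_{\theta\in\Theta}|\nabla_\theta^jf_\theta|/f^\star$.

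\begin{aspta}
The density $f_0$ is $C^3$, both $f_0$ and $\nabla f_0$ vanish at infinity,
$E_0,E_1,E_2\in L^4(f^\star)$, and $E_3\in L^2(f^\star)$.
\end{aspta}

Let $\mathcal H_q(\eps)=\{\sqrt{f/f^\star}:f\in B(f^\star,\eps)\}$. Its
bracketing number $N_{[]}(\mathcal H_q(\eps),\delta)$ is the least number of
order intervals $[l,u]$ with $\|u-l\|_{L^2(f^\star)}\le\delta$ that cover it.

\begin{theorem}\label{thm:general}
Under Assumption A there is $C^\star$, depending only on $f_0$, $f^\star$ and
$T$, such that
$$
 N_{[]}(\mathcal H_q(\eps),\delta)\le
 \bigg(\frac{C^\star\eps}{\delta}\bigg)^{(d+1)q-1}
 \qquad\text{for all }q\ge q^\star,\ 0<\delta\le\eps.
$$
For every $q\ge q^\star$ and $\eps>0$ the exponent is optimal as
$\delta\to0$, even for covering numbers. In particular,
$\dim\M_q\ge(d+1)q-1$.
\end{theorem}

Taking $q=\lfloor\exp(d^{1/10})\rfloor$ or $d=\lceil(\log q)^{10}\rceil$ in
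Theorem \ref{thm:lower} shows that both terms of the minimum in Theorem
\ref{thm:upper} are sharp.

\begin{cor}
Let $f_0=\phi$ and $T\ge1$. Up to factors depending only on $T$,
$$
 \sup_{q\ge1}\frac{\dim\M_q}{q}\asymp d\log2d,\qquad\quad
 \sup_{d\ge1}\frac{\dim\M_q}{d}\asymp q\log\log3q.
$$
\end{cor}

Assumption A alone does not even make the doubling dimension finite.

\begin{example}\label{ex:rough}
Let $d=1$ and $f_0(x)=c_0(\phi(x)+\kappa(x)x_+^4)$, where $\kappa\ge0$ is
smooth, has compact support and equals $1$ near $0$. Assumption A holds for
every $f^\star$. We claim that $\dim\M_6=\infty$. As $r\downarrow0$, we have
in $L^2(dx/f_0)$
$$
 g_r:=f_0(\,\cdot-r)-\sum_{j=0}^4\frac{(-r)^j}{j!}f_0^{(j)}
 =-c_0(x-r)^4\one_{(0,r)}+O(r^5).
$$
The main term has norm of order $r^{9/2}$, so $g_r/\|g_r\|\to0$ weakly. For
any $n$ we can thus find $r_1,\ldots,r_n$ for which these unit vectors have
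mutual distances greater than $1$.

Let $f^\star$ be the uniform mixture with locations $0,a,\ldots,4a$. In the
definition of $g_{r_i}$, replace the Taylor polynomial by the Lagrange
interpolant of $\theta\mapsto f_\theta$ at these locations, and normalize the
result in $L^2(dx/f^\star)$. For small $a$, dominated convergence shows that
the functions $\tilde g_i$ so obtained still have mutual distances greater
than $1$. For small $\eps$, the densities $f^\star+\eps\tilde g_i$ lie in
$\M_6\cap B(f^\star,\eps)$ and have mutual Hellinger distances at least
$\eps/3$. Since $n$ is arbitrary, the claim follows.
\end{example}

\begin{remark}\label{rem:stat}
By Theorem \ref{thm:upper}, the Le Cam--Birg\'e estimator of a Gaussian
mixture from $n$ samples has squared Hellinger risk at most
$Cqd\log(2T\min\{d,\log3q\})/n$. The densities constructed for Theorem
\ref{thm:lower} have mutual $\chi^2$-divergences comparable to their squared
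distances. Fano's inequality therefore shows that, in the range of that
theorem, the minimax risk is at least $c\,qd(\log\log q)/n$ for some $n$. No
bound $Cqd/n$ can hold for all $q,d,n$.
\end{remark}

\begin{remark}
We do not determine the order of $\dim\M_q$ for every pair $(q,d)$. For fixed
$T$, outside the range of Theorem \ref{thm:lower}, our upper and lower bounds
may differ by a factor $\log(2\min\{d,\log3q\})$. Also, Theorem
\ref{thm:upper} concerns covering numbers, and we do not claim it for
brackets.
\end{remark}

\subsection{The geometry of Gaussian mixtures}\label{sec:geom}

Until section \ref{sec:general} we take $f_0=\phi$ and $T\ge1$. Tensors carry
the Euclidean norm $|\cdot|$. We use Nelson's hypercontractive inequality
\cite{Jan}: if $v=\sum v_j$ is the Hermite expansion of a function on a
Gaussian space, then $\|v\|_p^2\le\sum(p-1)^j\|v_j\|_2^2$ for $p\ge2$. For
$v=f_\sigma/\phi$ in $L^2(\phi)$, one has
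\begin{equation}\label{eq:hermite}
 \|v_j\|_2=\frac1{\sqrt{j!}}\bigg|\int\theta^{\otimes j}\,d\sigma\bigg|.
\end{equation}

We first replace $h$ by a Hilbert norm. Comparisons of this kind, with
constants depending on $T$, appear in \cite{JPW}. A preliminary partition makes
the constants universal.

\begin{lemma}\label{lem:linear}
For $0<\delta\le\eps\le\sqrt2$, the ball $B(f^\star,\eps)$ can be partitioned
into at most $(2T\eps/\delta)^{Cqd}$ classes such that any $f,f',g$ in one
class satisfy
$$
 \|f-f'\|_{L^2(dx/g)}\le C\eps,\qquad
 h(f,f')\le C\|f-f'\|_{L^2(dx/g)}+\delta/2.
$$
\end{lemma}

\begin{proof}
Let $b=C_0(T^2+\eps/\delta)$ and $\beta=e^{-b}$. Partition $\Theta$ into
$(CT\sqrt b)^d$ cells of diameter at most $(2b)^{-1/2}$. Classify
$f=\sum\pi_jf_{\theta_j}$ by the cells of the $\theta_j$ and the integers
$\lfloor\log_2(1+q\pi_j/\beta)\rfloor$. By concavity these integers sum to at
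most $2qb$, so the number of classes is as claimed.

If $g=\sum\pi_j'f_{\theta_j'}$ is in the class of $f$, then
$\pi_j\le2\pi_j'+\beta/q$, and the Gaussian tail bound gives
$\int(f_{\theta_j}-4f_{\theta_j'})_+\le\beta$. Hence $\int(f-8g)_+\le3\beta$.
On $\{f>9g\}$ we have $g\le f-8g$ and $4g\le(\sqrt f-\sqrt g)^2$, so
$\int_{\{f>9g\}}g\le3(\beta\wedge\eps^2)$. Write $\|\cdot\|_p$ for the norm of
$L^p(\phi)$. By Jensen's inequality, $\|\phi/g\|_4\le e^{CT^2}$ for every
mixture $g$. Let $S$ be the set where some ratio of two of $f,f',g$ exceeds
$9$. By Cauchy--Schwarz, $\int_S\phi\le e^{CT^2}(\beta\wedge\eps^2)^{1/2}$.

Let $v=(f-f')/\phi$, so that $\|v_j\|_2\le2T^j/\sqrt{j!}$. With $a=1/46$, the
inequalities of Nelson and H\"older give
$$
 \|v\|_4^2\le\|v\|_2^{2(1-a)}\Big(\sum_j3^{j/a}\|v_j\|_2^2\Big)^a
 \le e^{CT^2}\big(\|v\|_1^{1/3}\|v\|_4^{2/3}\big)^{2(1-a)}.
$$
Thus $\|v\|_4\le e^{CT^2}\|v\|_1^{15/16}$, and $\|v\|_1\le2h(f,f')\le4\eps$.
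It follows that
$$
 \int_S(f-f')^2\Big(\frac1f+\frac1g\Big)
 \le e^{CT^2}\eps^{15/8}(\beta\wedge\eps^2)^{1/8}
 \le e^{CT^2}\beta^{1/16}\eps^2\le\frac{\delta^2}4.
$$
This bounds the integrals of $(\sqrt f-\sqrt{f'})^2$ and of $(f-f')^2/g$ over
$S$. Outside $S$ these two functions are comparable.
\end{proof}

We next transfer the Hilbert norm to $\C^d$. Write $z\cdot w=\sum z_iw_i$
without conjugation. Let $dz$ be Lebesgue measure on $\C^d$ divided by
$\pi^d$, and let $\|\cdot\|$ be the norm of $L^2(dz)$. Let $\gamma_y$ denote
both the density $e^{-|z-y|^2}$ and the corresponding probability measure, and
put $\gamma=\gamma_0$. Fix a finitely supported probability measure $\nu$ on
$\Theta$, and define
$$
 \|\sigma\|_\nu=\|f_\sigma\|_{L^2(dx/f_\nu)},\qquad
 \psi(z)=\log\int e^{2\theta\cdot\re z-|\theta|^2}\nu(d\theta).
$$
The function $\psi$ is convex and $2T$-Lipschitz. Its increment
$\psi_y(\eta)=\psi(y+\eta)-\psi(y)$ is the logarithm of an average of functions
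$e^{2\theta\cdot\re\eta}$, so Jensen's inequality gives
\begin{equation}\label{eq:psi}
 \int e^{p\psi_y}d\gamma\le e^{p^2T^2}\qquad\text{for }|p|\ge1.
\end{equation}
For a finitely supported complex measure $\sigma$, put
$$
 \hat\sigma(z)=\int e^{z\cdot\theta}\sigma(d\theta),\qquad
 H_\sigma(z)=\hat\sigma(z)\,e^{-(|z|^2+\psi(z))/2}.
$$
Let $\|G\|_+^2=\int|G|^2e^\psi d\gamma$, and let
$\mathsf Bu(z)=\int e^{z\cdot\bar w}u(w)\gamma(dw)$ be the Bergman projection.
It reproduces every entire $G$ with $\|G\|_+<\infty$, as one sees by
integrating Taylor series over balls. Whenever $\|u\|_+<\infty$, we have
\begin{equation}\label{eq:dual}
 \int\hat\sigma\,\bar u\,d\gamma
 =\int\overline{\mathsf Bu(\bar\theta)}\,\sigma(d\theta).
\end{equation}
When $L^2(e^\psi\gamma)$ is identified with $L^2(dz)$, the kernel of
$\mathsf B$ has modulus at most
\begin{equation}\label{eq:kernel}
 e^{-|z-w|^2/2+T|z-w|}.
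\end{equation}

\begin{lemma}\label{lem:bargmann}
There is an orthogonal projection $P$ on $L^2(dz)$ such that
$\|\sigma\|_\nu=\|PH_\sigma\|$ and $\|H_\sigma\|\le e^{CT^2}\|\sigma\|_\nu$ for
every finitely supported $\sigma$ on $\Theta$.
\end{lemma}

\begin{proof}
The Segal--Bargmann transform $g\mapsto G=g*\phi$ is unitary from $L^2(\phi)$
onto the entire functions in $L^2(\gamma)$, since it maps Hermite polynomials
to monomials. It commutes with real translations, and
$\int\gamma_\theta\,\nu(d\theta)=e^\psi\gamma$. Hence it is also unitary from
$L^2(f_\nu)$ onto the entire functions in $L^2(e^\psi\gamma)$. (The preimages
of such a function in the various spaces $L^2(f_\theta)$ agree, by uniqueness
of Laplace transforms.) By \eqref{eq:dual},
$$
 \|\sigma\|_\nu=\sup_{\|g\|_{L^2(f_\nu)}\le1}\bigg|\int\bar gf_\sigma\,dx\bigg|
 =\sup_{G\text{ entire},\ \|G\|_+\le1}\bigg|\int\hat\sigma\bar G\,d\gamma\bigg|.
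$$
So we may take for $P$ the projection onto the functions
$Ge^{(\psi-|z|^2)/2}$.

We claim that $\mathsf B$ has norm at most $e^{CT^2}$ on
$L^2(e^{2\theta\cdot\re z}\gamma)$. Rotate $\theta$ onto the first axis. Then
$\mathsf B$ is the tensor product of an orthogonal projection and an operator
on $\C$, and Schur's test applies to the latter with \eqref{eq:kernel}.
Integrating over $\theta$ gives $\|\mathsf Bu\|_+\le e^{CT^2}\|u\|_+$. For
$u=\hat\sigma e^{-\psi}$, \eqref{eq:dual} now yields
$\|H_\sigma\|^2\le\|\sigma\|_\nu\|\mathsf Bu\|_+\le
e^{CT^2}\|\sigma\|_\nu\|H_\sigma\|$.
\end{proof}

Fix $k\ge2$ and put $r_0=C_0dT$. A \emph{skeleton} is a set $Y\subset\Z[\ii]^d$
of at most $4k+1$ points that contains $0$ and becomes connected when points at
distance at most $6r_0$ are joined. It can be traversed by a walk of $8k$ such
steps from $0$, so there are at most $(13r_0)^{16kd}$ skeletons. The following
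lemma is the basic geometric fact.

\begin{lemma}\label{lem:skeleton}
Let $Z\subset\C^d$ consist of at most $k$ points of norm at most $T$. There is
a skeleton $Y$ such that, for every complex measure $\sigma$ on $Z$ and every
$R\ge Cr_0$,
$$
 \int_{\dist(z,Y)\ge R}|H_\sigma|^2dz\le e^{-R^2/40}\|H_\sigma\|^2.
$$
\end{lemma}

We use H\"ormander's theorem \cite[Theorem 2.2.1$'$]{Hor}: if $\Phi-|z|^2/4$ is
plurisubharmonic on $\C^d$ and $\omega$ is a $\bar\partial$-closed $(0,1)$-form
with $\int|\omega|^2e^{-\Phi}<\infty$, then $\bar\partial u=\omega$ has a
solution with $\int|u|^2e^{-\Phi}\le C\int|\omega|^2e^{-\Phi}$. Forcing $u$ to
vanish by means of a singular weight is the classical method of Bombieri and
Skoda.

\begin{proof}
\textbf{Step 1} (\emph{the skeleton}). Let $t=1/(2d)$, and consider the Fock
space with reproducing kernel $e^{tz\cdot\bar w}$. Let $\kappa_z$ be its
normalized kernel at $z$, so that
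$|\langle\kappa_z,\kappa_w\rangle|=e^{-t|z-w|^2/2}$. Let $V$ be the span of
$\{\kappa_{\bar\theta}:\theta\in Z\}$, and let $\rho(z)$ be the squared norm of
the projection of $\kappa_z$ on $V$.

Let $z_1,\ldots,z_n$ be $r_0$-separated points of $\{\rho\ge\frac12\}$. By
volume comparison, the off-diagonal entries in a row of the Gram matrix of the
$\kappa_{z_i}$ have total modulus at most
$\sum_{m\ge1}(2m+3)^{2d}e^{-tm^2r_0^2/2}\le1$. The matrix thus has norm at most
$2$, and $n/2\le\sum\rho(z_i)\le2\dim V\le2k$.

Take a maximal such set, round its points to $\Z[\ii]^d$, add $0$, and let $Y$
be the connected component of $0$. Every point of $\{\rho\ge\frac12\}$ is
within $2r_0$ of a rounded point. Therefore $\rho<\frac12$ on the shell
$\{2r_0<\dist(z,Y)\le3r_0\}$.

\textbf{Step 2} (\emph{interpolation}). Let
$\psi_1(z)=\inf_w\{\psi(w)+|z-w|^2/4\}$. Then $\psi-4T^2\le\psi_1\le\psi$, and
$|z|^2/4-\psi_1$ is convex. If $(e_i)$ is an orthonormal basis of $V^\perp$,
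then $\sum|e_i(z)|^2=e^{t|z|^2}(1-\rho(z))$. Hence
$$
 \Phi=|z|^2-\psi_1+d\log(1-\rho)
$$
satisfies H\"ormander's hypothesis. Since $1-\rho(z)=O(|z-\bar\theta|^2)$ for
$\theta\in Z$, the weight $e^{-\Phi}$ is not integrable near $\bar\theta$.

Let $\chi$ be a $1$-Lipschitz cutoff that equals $1$ where
$\dist(z,Y)\le2r_0$ and vanishes outside $U=\{\dist(z,Y)\le3r_0\}$. Given an
entire function $G$, solve $\bar\partial u=G\,\bar\partial\chi$. Near each
$\bar\theta$ the solution is holomorphic, so it must vanish at $\bar\theta$.
Thus $G_1=\chi G-u$ is entire and agrees with $G$ on $\bar Z$. We have
$e^{-\Phi}\ge e^{-4T^2}e^{\psi-|z|^2}$ everywhere and
$e^{-\Phi}\le2^de^{\psi-|z|^2}$ on the shell. Therefore
$\|G_1\|_+\le e^{C(d+T^2)}\|G\one_U\|_+$.

\textbf{Step 3} (\emph{duality}). Let $S=\{\dist(z,Y)\ge R\}$ and
$G=\mathsf B(\one_S\hat\sigma e^{-\psi})$. As $\dist(S,U)\ge R/2$, Schur's test
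with \eqref{eq:kernel} gives
$\|G\one_U\|_+\le e^{C(d+T^2)-R^2/32}\|H_\sigma\|$. Using \eqref{eq:dual}
twice,
$$
 \int_S|H_\sigma|^2dz=\int\overline{G(\bar\theta)}\,d\sigma
 =\int\hat\sigma\,\overline{G_1}\,d\gamma
 \le e^{C(d+T^2)-R^2/32}\|H_\sigma\|^2.\qedhere
$$
\end{proof}

The scale $r_0$ is too coarse when $d$ is much larger than $\log k$. To treat
that case, we expand $H_\sigma$ around a point $y\in\C^d$. Let $\tau_y$ be the
image of $e^{y\cdot\theta-(|y|^2+\psi(y))/2}\sigma(d\theta)$ under
$\theta\mapsto\omega=\theta-\bar y$. Up to a unimodular factor that does not
depend on $\sigma$,
\begin{equation}\label{eq:local}
 H_\sigma(y+\eta)=\hat\tau_y(\eta)\,e^{-(|\eta|^2+\psi_y(\eta))/2}.
\end{equation}
Let $V_j$ be the span of $\omega^{\otimes j}$ over the atoms $\omega$ of
$\tau_y$, and let $n_j(\zeta)$ be the norm of the functional
$x\mapsto\zeta^{\otimes j}\cdot x$ on $V_j$. Given an integer $r$, call
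$\zeta\in\C^d$ \emph{$\lambda$-tame} (for $\tau_y$) if
$n_j(\zeta)\le e^r\lambda^j$ for all $j$. Every $\zeta$ is $|\zeta|$-tame. A
random vector does much better.

\begin{lemma}\label{lem:tame}
There is a universal integer $C_1$ with the following property. Let
$r\ge C_0(T^2+\log k)$, and let $\sigma$ have at most $k$ atoms in $\Theta$ and
satisfy $\|H_\sigma\|\le e^{r/100}$. Let $\Pi_y$ be the Taylor polynomial of
$\hat\tau_y$ of degree $C_1r$. Then:
\begin{enumerate}
\item[(a)] The tensors $m_j=\int\omega^{\otimes j}d\tau_y$ satisfy
$|m_j|\le e^r2^j\sqrt{j!}$.
\item[(b)] A standard complex Gaussian vector in any subspace of $\C^d$ is
$2\sqrt r$-tame with probability at least $1-kre^{-r}$.
\item[(c)] If $\zeta$ is a sum of at most five tame vectors whose constants
add up to $\lambda$, then
$|\int\omega^{\otimes j}e^{\omega\cdot\zeta}d\tau_y|\le
3^j\sqrt{j!}\,e^{7r+9\lambda^2}$.
\item[(d)] $|\hat\tau_y-\Pi_y|\le e^{-r}$ at every $2\sqrt r$-tame point, and
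$\int|\hat\tau_y-\Pi_y|e^{-\psi_y/2}d\gamma\le e^{-r/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a polynomial of degree at most $n$, and let $0<b\le1$. H\"older's
inequality, Nelson's inequality in $L^{2+b}(\gamma)$ and \eqref{eq:psi} give
\begin{equation}\label{eq:poly}
 \|pe^{\pm\psi_y/2}\|_{L^2(\gamma)}\le e^{bn+2T^2/b}\|p\|_{L^2(\gamma)}.
\end{equation}
If $p$ is a sum of homogeneous components of $\hat\tau_y$, then
$\|p\|^2_{L^2(\gamma)}=\int\hat\tau_y\bar p\,d\gamma$. With \eqref{eq:local}
and \eqref{eq:poly}, this implies
\begin{equation}\label{eq:poly2}
 \|p\|_{L^2(\gamma)}\le e^{bn+2T^2/b}\|H_\sigma\|.
\end{equation}
The component of degree $j$ has norm $|m_j|/\sqrt{j!}$, so $b=\frac12$ gives
(a).

For a Gaussian vector $\eta$ we have $\E\,n_j(\eta)^2\le j!\dim V_j\le k\,j!$.
With the stated probability, therefore, $n_j(\eta)^2\le e^rr^j$ for all
$j\le r$. Since $V_{i+j}\subseteq V_i\otimes V_j$, the sequence $n_j(\eta)$ is
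submultiplicative. So $n_j(\eta)^2\le e^r(er)^j$ for all $j$, which proves (b).

In (c), the same inclusion and the multinomial formula give
$n_i(\zeta)\le e^{5r}\lambda^i$. By (a) and $(i+j)!\le2^{i+j}i!\,j!$, the
quantity to be estimated is at most
$$
 \sum_{i\ge0}\frac{n_i(\zeta)|m_{i+j}|}{i!}
 \le e^{6r}3^j\sqrt{j!}\sum_{i\ge0}\frac{(3\lambda)^i}{\sqrt{i!}}
 \le3^j\sqrt{j!}\,e^{7r+9\lambda^2}.
$$

If $\eta$ is $2\sqrt r$-tame, then $|\hat\tau_y(x\eta)|\le e^{Cr}$ for complex
$|x|\le2$, by (c). Cauchy's estimate gives the first part of (d) for a suitable
$C_1$. Taking $b=1/(20C_1)$ in \eqref{eq:poly} and \eqref{eq:poly2} shows that
$\|(\hat\tau_y-\Pi_y)e^{-\psi_y/2}\|_{L^2(\gamma)}\le e^{r/5}$. The second part
follows from \eqref{eq:psi} on the tame set, and from (b) and Cauchy--Schwarz
on its complement.
\end{proof}

We can now prove a substitute for Lemma \ref{lem:skeleton} whose scale does
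not depend on $d$. Its first step is in the spirit of the Gaussian mixture
decompositions of Eldan, Lehec and Shenfeld \cite{ELS}.

\begin{lemma}\label{lem:centers}
Let $0<\alpha<\frac12$, let $L\ge C_0(T^2+\log(k/\alpha))$ be an integer, and
let $\mathcal N$ be a $1$-net in the ball of radius $kL^3$ of $\C^d$. For every
$\sigma$ with at most $k$ atoms in $\Theta$, there is $Y\subseteq\mathcal N$
with $1\le|Y|\le2+k/L$ such that the integral of $|H_\sigma|^2$ over
$$
 \big\{z:|H_\sigma(z)|^2>e^{L^{11}-\dist(z,Y)^2}\|H_\sigma\|^2\big\}
$$
is at most $2\alpha\|H_\sigma\|^2$.
\end{lemma}

\begin{proof}
We may assume $\|H_\sigma\|=1$. Let $Q=|H_\sigma|^2dz$ and
$B_y=\{dQ/d\gamma_y\le e^L\}$.

\textbf{Step 1} (\emph{finding centers}). We claim that if $Q(S)\ge\alpha$,
then $Q(S\cap B_y)\ge e^{-L}$ for some $y$.

Let $X\sim Q(\,\cdot\,|S)$ and $\Xi\sim\gamma$ be independent, and put
$X_\pm=(X\pm\Xi)/\sqrt2$. We first bound the mutual information $I$ of $X_+$
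and $X_-$. Let $w(x)=e^{-\psi(\sqrt2x)/2}$ and
$F(x,x')=\hat\sigma((x+x')/\sqrt2)$, and let
$$
 \Delta(x,x')=\tfrac12\psi(\sqrt2x)+\tfrac12\psi(\sqrt2x')
 -\psi((x+x')/\sqrt2)\ge0.
$$
Then $|F|^2(w\otimes w)e^\Delta$ is a probability density with respect to
$\gamma\otimes\gamma$, and the density of $(X_+,X_-)$ is at most $1/\alpha$
times it. In particular, $F$ has norm at most $1$ in $V\otimes V$, where
$V\subset L^2(w\gamma)$ is spanned by at most $k$ exponentials. Expanding in an
orthonormal basis of $V$ gives $|F|^2(w\otimes w)\le k^2\kappa\otimes\kappa$
for a probability density $\kappa$ with respect to $\gamma$. Mutual information
is the least relative entropy with respect to a product measure, so
$$
 I\le\log(k^2/\alpha)+\E[\psi(X+\Xi)-\psi(X)]\le\log(k^2/\alpha)+T^2.
$$

Let $p(x)$ be the density of $X_\pm$, and let $p(\,\cdot\,|x)$ be the
conditional density of $X_-$ given $X_+=x$, with mean $m(x)$. Differentiating
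the Gaussian convolution that defines $p$ gives
$m=\partial_{\bar x}\log(p/\gamma)$. Gross's logarithmic Sobolev inequality
therefore reads $\KL(p\|\gamma)\le\E|m(X_+)|^2$. It follows that
$$
 \E\KL\big(p(\,\cdot\,|X_+)\,\|\,\gamma_{m(X_+)}\big)
 =I+\KL(p\|\gamma)-\E|m(X_+)|^2\le I.
$$
Put $J=100(I+1)$, and call $(x,x')$ \emph{good} if
$$
 e^{-J}p(x')\le p(x'|x)\le e^J\min\{p(x'),\gamma_{m(x)}(x')\}.
$$
The positive part of a log-likelihood ratio has mean at most $\KL+1$. By
Markov's inequality, $(X_+,X_-)$ is thus good with probability at least $0.97$.

Let $U$ be the set of $x'$ for which this probability, conditionally on
$X_-=x'$, is at least $\frac12$. If $x'\in U$ and $\xi\sim p$, then $(\xi,x')$
is good with probability at least $e^{-J}/2$, and in that case
$p(x')\le e^{2J}\gamma_{m(\xi)}(x')$. Moreover, with probability at least
$\frac12$ the pair $(X_+,X_-)$ is good and lies in $U\times U$. Averaging over
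two independent copies of $\xi$, we find points $y_\pm$ such that, with
probability at least $e^{-2J}/8$, the joint density at $(X_+,X_-)$ is at most
$e^{5J}\gamma_{y_+}\otimes\gamma_{y_-}$. Let $y=(y_++y_-)/\sqrt2$. As
$\gamma_y(B_y^c)\le e^{-L}$, we obtain
$Q(B_y|S)\ge e^{-2J}/8-e^{5J-L}\ge e^{-L}/\alpha$, which proves the claim.

Applying the claim repeatedly gives a set $Y_0$ with $|Y_0|\le e^L$ such that
$Q(B_y)\ge e^{-L}$ for each $y\in Y_0$ and
$Q(\bigcup_{y\in Y_0}B_y)\ge1-\alpha$.

\textbf{Step 2} (\emph{each center is visible at low degree}). We use Lemma
\ref{lem:tame} with $r=5L$. Let $y\in Y_0$ and $\eta\sim\gamma$. By
\eqref{eq:local} and $Q(B_y)\ge e^{-L}$, we have
$|\hat\tau_y(\eta)|^2e^{-\psi_y(\eta)}\ge e^{-L}/2$ with probability at least
$e^{-2L}/2$. The probability that $\psi_y(\eta)\le-3L$ or that $\eta$ is not
$2\sqrt r$-tame is at most $e^{-2L}/4$. By part (d),
$\|\Pi_y\|_{L^2(\gamma)}\ge e^{-4L}$. So $\hat\tau_y$ has a homogeneous
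component $p_y$ of degree at most $CL$ and norm at least $e^{-5L}$.

The Carbery--Wright inequality \cite{CW} states that a polynomial $p$ of degree
at most $n$ satisfies $\gamma\{|p|\le a\|p\|_{L^2(\gamma)}\}\le Cna^{1/n}$.
Hence $|p_y(\eta)|\ge e^{-L^2}$ with probability at least $0.9$.

\textbf{Step 3} (\emph{projection}). Let $Y_1\subseteq Y_0$ be $L^5$-separated.
Let $s=CL$ be a large multiple of $L$, let $\beta=1/(8\sqrt{rs})$, and define
$\mathsf A:\C^d\to\C^s$ by $\mathsf Av=\beta(\eta_i\cdot v)_{i\le s}$, with
independent $\eta_i\sim\gamma$. By $\chi^2$ tail bounds (as in the
Johnson--Lindenstrauss lemma), Lemma \ref{lem:tame}(b) and Step 2, the
following hold together with positive probability:
\begin{itemize}
\item $|v|/(16\sqrt r)\le|\mathsf Av|\le|v|$ whenever $v$ is an atom of
$\sigma$, or $v=\bar y$ or $v=\bar y-\bar u$ with $y,u\in Y_1$;
\item every $\eta_i$ is $2\sqrt r$-tame for every $\tau_y$, $y\in Y_1$;
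\item $|p_y(\eta_1)|\ge e^{-L^2}$ for at least half of the points $y\in Y_1$.
\end{itemize}
For $y$ in this half, let
$F_y(\zeta)=\hat\tau_y(\beta\sum_i\zeta_i\eta_i)$ for $\zeta\in\C^s$. Grouping
equal factors in each tensor product, we get
$$
 \|F_y\|_{L^2(\gamma)}^2=\sum_j\frac{\beta^{2j}}{j!}\sum_{i_1,\ldots,i_j}
 |(\eta_{i_1}\otimes\cdots\otimes\eta_{i_j})\cdot m_j|^2
 \le e^{2rs+2r}\sum_j(16rs\beta^2)^j\le e^{CL^2}.
$$
On the other hand, the coefficient of $\zeta_1^{\deg p_y}$ in $F_y$ has modulus
at least $e^{-2L^2}$. So the unit polydisc carries at least a fraction
$e^{-CL^2}$ of the measure $|F_y|^2\gamma$.

Put $y'=\overline{\mathsf A\bar y}$, and let $Z$ be the support of $\sigma$. By
\eqref{eq:local}, applied in $\C^s$ with $\psi=0$, we have
$|F_y(\zeta)|^2e^{-|\zeta|^2}=|H_{\sigma'}(y'+\zeta)|^2$ for some complex
measure $\sigma'$ on $\mathsf AZ$. Lemma \ref{lem:skeleton}, with $R=L^2/2$,
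shows that $y'$ is within $L^2$ of the skeleton of $\mathsf AZ$. This skeleton
is traversed by a walk from $0$ of total length at most $8kL^2$, while the
points $y'$ are $18L^4$-separated. Hence $|Y_1|\le2+k/L^2$. Taking $Y_1=\{y\}$
shows also that $|y|\le16\sqrt r\cdot9kL^2\le kL^3$ for every $y\in Y_0$.

\textbf{Step 4}. Take $Y_1$ maximal, and move its points to $\mathcal N$ to
obtain $Y$. Each $y\in Y_0$ is within $2L^5$ of some $u\in Y$. Under
$\gamma_y$, the variable $|z-u|^2-|z-y|^2$ is Gaussian with mean $|y-u|^2$ and
variance $2|y-u|^2$, so it exceeds $8L^{10}$ with probability at most
$e^{-L^{10}}$. Removing these events from the sets $B_y$ costs $Q$-measure at
most $e^{2L-L^{10}}\le\alpha$. On what remains,
$|H_\sigma(z)|^2\le e^{L+8L^{10}-\dist(z,Y)^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

In the next two propositions, $0<\delta\le1$, and $\sigma_1,\ldots,\sigma_M$
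are measures with at most $k$ atoms in $\Theta$ such that
\begin{equation}\label{eq:packing}
 \|\sigma_a\|_\nu\le1,\qquad
 \|\sigma_a-\sigma_b\|_\nu\ge\delta\quad\text{for }a\ne b.
\end{equation}
Put $H_a=H_{\sigma_a}$ and $x_a=PH_a$. By Lemma \ref{lem:bargmann}, the $x_a$
are $\delta$-separated points of the unit ball of $L^2(dz)$, and
$$
 \langle x_b,x_a\rangle=\int H_b\,\overline{x_a}\,dz,\qquad
 \|H_b\|\le e^{CT^2}.
$$
In each proof we pass to a large subfamily and construct functions $G_a$ that
satisfy \eqref{eq:test}. The first construction adapts the idea of hashing with
random signs \cite{CCF}.

\begin{prop}\label{prop:low}
$M\le(2dT/\delta)^{Ckd}$.
\end{prop}

\begin{proof}
Let $t=1/(4d+2)$ and $s=1-t$. Choose $R$ between $(C_0dT/\delta)^5$ and twice
this number, with $sR^2\in2\pi\Z$, and choose a prime
$p\in[kR^{10d},2kR^{10d}]$. Losing a factor $(2dT)^{Ckd}$ in $M$, we may assume
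that all the $\sigma_b$ have the same skeleton $Y$. Let $\Omega$ be the union of
the balls $B(y,R)$, $y\in Y$. By Lemma \ref{lem:skeleton},
\begin{equation}\label{eq:outside}
 \|H_b\one_{\Omega^c}\|\le e^{-R^2/80}\|H_b\|.
\end{equation}

\textbf{Step 1} (\emph{the torus}). Let $\Lambda=R\,\Z[\ii]^d$, and let
$\Lambda'$ be the kernel of a uniformly random homomorphism
$\Lambda\to\Z/p\Z$. Call $y\in Y$ \emph{bad} if $|y+\lambda-y'|\le2R$ for some
$y'\in Y$ and some $\lambda\in\Lambda'\setminus\{0\}$. For each $y$ there are at
most $5^{2d}|Y|$ candidates $\lambda\in\Lambda\setminus\{0\}$. Each has norm
less than $pR$, and so lies in $\Lambda'$ with probability $1/p$. We can
therefore fix $\Lambda'$ with at most $kR^{-9d}$ bad points.

Let $\Omega_1$ be the union of the balls around the bad points, and let
$\Omega_0=\Omega\setminus\Omega_1$. The translates $\Omega_0+\lambda$ with
$\lambda\in\Lambda'\setminus\{0\}$ miss $\Omega$. In particular, all translates
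of $\Omega_0$ by $\Lambda'$ are disjoint.

\textbf{Step 2} (\emph{the bad part}). On $B(y,2R)$, formula \eqref{eq:local}
expresses $H_b$ as a holomorphic function times a fixed function of modulus
between $e^{-CR^2}$ and $e^{CR^2}$. Homogeneous polynomials of different degrees
are orthogonal on balls. So truncating the holomorphic factor at degree
$\lceil R^3\rceil$ changes $H_b\one_{B(y,R)}$ by at most
$2^{-R^3}e^{CR^2}\|H_b\one_{B(y,2R)}\|$ in norm. No point lies in more than
$(5R)^{2d}$ of the balls $B(y,2R)$. Hence every $H_b\one_{\Omega_1}$ is within
$e^{-R}$ of a fixed space of dimension at most $kR^{-5d}$.

The ball of radius $e^R$ in this space has an $e^{-R}$-net with at most $e^k$
points. Losing a factor $e^k$, we may assume that for a single function $H^0$,
\begin{equation}\label{eq:bad}
 \|H_b\one_{\Omega_1}-H^0\|\le2e^{-R}\qquad\text{for all }b.
\end{equation}

\textbf{Step 3} (\emph{the space $\W$}). Write
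$e_z^u(\theta)=e^{u(z\cdot\theta-|z|^2/2)}$ for $u>0$. Then
\begin{equation}\label{eq:product}
 e_z^te_w^s=e^{-ts|z-w|^2/2}\,e^1_{tz+sw},\qquad
 \int e_z^1\,d\sigma_b=e^{\psi(z)/2}H_b(z).
\end{equation}
Let $U_\lambda G(\theta)=e_\lambda^s(\theta)G(\theta-\bar\lambda)$. Then
$U_\lambda e_w^s$ is a unimodular multiple of $e_{w+\lambda}^s$. Since
$sR^2\in2\pi\Z$, we have $U_\lambda U_\mu=U_{\lambda+\mu}$ for
$\lambda,\mu\in\Lambda$. For a character $\chi$ of $\Lambda'$, let
$\mathcal T_j$ be the space of entire functions such that
$$
 \chi(\lambda)^j\,e_\lambda^{js}(\theta)\,G(\theta-\bar\lambda)=G(\theta)
 \qquad\text{for all }\lambda\in\Lambda'.
$$
These are the theta functions of the lattice $\overline{\Lambda'}$ for the
Hermitian form $(js/\pi)\,z\cdot\bar w$. By Frobenius's theorem
\cite[\S3]{Mum}, their dimension is the Pfaffian of the imaginary part of this
form on the lattice. Thus
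$\dim\mathcal T_j=(jsR^2/\pi)^d[\Lambda:\Lambda']\le p(jR^2)^d$. Clearly
$\mathcal T_1^{\,j}\subseteq\mathcal T_j$, and for every $w\in\C^d$,
$$
 \vartheta_w:=\sum_{\lambda\in\Lambda'}\chi(\lambda)U_\lambda e_w^s
 \in\mathcal T_1.
$$

The weight $\psi$ is not periodic, and we compensate for it by multipliers. For
$0\le i\le2d$, let $\Lambda_i$ be the translate of $\Lambda$ by $iR/(2d+1)$ in
each of the $2d$ real coordinates. Define
$$
 g_i=\sum_{\lambda\in\Lambda_i}e^{-\psi(\lambda)/2}e_\lambda^t,\qquad
 \W=\sum_{i=0}^{2d}g_i\mathcal T_1.
$$
All these series converge absolutely. We have
$\dim\W^j\le(j+1)^{2d}p(jR^2)^d$, so the growth condition of Theorem
\ref{thm:rank} holds with $D=3d$ and $A=R^5$.

\textbf{Step 4} (\emph{recovering $H_b$ on $\Omega_0$}). Fix $z\in\Omega_0$.
Each real coordinate of $z$ is at distance less than $tR$ from a midpoint of
the corresponding grid of $\Lambda_i$ for at most one $i$. So there are $i$ and
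$\lambda_0\in\Lambda_i$ such that all real coordinates of $z-\lambda_0$ have
modulus at most $(1-2t)R/2$. Define $w$ by $t\lambda_0+sw=z$. The real
coordinates of $w-\lambda_0$ have modulus at most $(1-t)R/2$, whence
\begin{equation}\label{eq:margin}
 |w-\lambda_0-\mu|^2-|w-\lambda_0|^2\ge t|\mu|^2\qquad\text{for }\mu\in\Lambda.
\end{equation}
Let $\Psi_z=e^{(\psi(\lambda_0)-\psi(z)+ts|w-\lambda_0|^2)/2}g_i\vartheta_w\in\W$.
Pair the term $\lambda$ of $\vartheta_w$ with the term $\lambda_0+\lambda+\mu$
of $g_i$. By \eqref{eq:product},
$$
 \int\Psi_z\,d\sigma_b=\sum_{\lambda\in\Lambda'}\chi(\lambda)
 \sum_{\mu\in\Lambda}c_{z,\lambda,\mu}H_b(z+\lambda+t\mu),
$$
where the coefficients do not depend on $\chi$, and $c_{z,0,0}=1$. By
\eqref{eq:margin} and the Lipschitz bound on $\psi$,
$$
 |c_{z,\lambda,\mu}|\le c_\mu:=\exp(2TR\sqrt d+T|\mu|-t^2|\mu|^2/4).
$$
Our choice of $R$ ensures that $c_0\le e^{R^{3/2}}$ and
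$\sum_{\mu\ne0}c_\mu\le e^{-R}$. By \eqref{eq:outside}, the function
$$
 H_b^*=c_0|H_b|\one_{\Omega^c}+\sum_{\mu\ne0}c_\mu|H_b(\,\cdot+t\mu)|
$$
has norm at most $2e^{-R}\|H_b\|$. Now draw $\chi$ from Haar measure.
Parseval's identity and Step 1 give
$$
 \E\int_{\Omega_0}\bigg|\int\Psi_z\,d\sigma_b-H_b(z)\bigg|^2dz
 \le\sum_{\lambda\in\Lambda'}\int_{\Omega_0}H_b^*(z+\lambda)^2dz
 \le\|H_b^*\|^2.
$$
We can thus fix $\chi$ so that the integral on the left is at most $e^{-R}$ for
at least half of the indices $b$. Discard the others. Together with
\eqref{eq:outside} and \eqref{eq:bad}, this shows that \eqref{eq:test} holds
with
$$
 G_a=\int_{\Omega_0}\overline{x_a(z)}\,\Psi_z\,dz\in\W,\qquad
 c_a=\int H^0\,\overline{x_a}\,dz.
$$
Theorem \ref{thm:rank} completes the proof.
\end{proof}

\begin{prop}\label{prop:high}
$M\le(L/\delta)^{Ck(d+L^C)}$, where $L=\lceil C_0(T^2+\log(k/\delta))\rceil$.
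\end{prop}

\begin{proof}
Apply Lemma \ref{lem:centers} with $\alpha=(\delta e^{-T^2})^C$ for a large
$C$, and with $|\mathcal N|\le(3kL^3)^{2d}$. There are at most
$(3kL^3)^{2d(2+k/L)}\le L^{Ckd}$ possible sets $Y$, so we may assume that all
the $\sigma_b$ have the same one. We use Lemma \ref{lem:tame} with $r=L^{12}$,
and we put $t=1/r$, $s=r^3$ and $\Delta=r^2$. The dependence of $\tau_y$ and
$\Pi_y$ on $b$ is suppressed.

\textbf{Step 1} (\emph{a random matrix}). For independent
$\eta_1,\ldots,\eta_s\sim\gamma$, define Hermitian matrices by
$Sv=\frac1s\sum_i(\bar\eta_i\cdot v)\eta_i$ and $K=\mathrm{Id}-(1-t)S$. For a
unit vector $v$ we have $Sv=\beta v+\sqrt{\beta/s}\,\eta'$, where
$\beta=\frac1s\sum|\bar\eta_i\cdot v|^2$ and $\eta'$ is standard Gaussian in
$v^\perp$. Moreover, $|\beta-1|\le t/2$ with probability at least $1-2e^{-cr}$.
By Lemma \ref{lem:tame}(b) and a union bound, for each $b$ the following hold
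with probability at least $\frac12$, for all $v\in Y\cup(Y-Y)$ and all
$\tau_y$, $y\in Y$:
\begin{itemize}
\item $\frac t2|v|^2\le\bar v\cdot Kv\le\frac{3t}2|v|^2$;
\item $Kv$ is a sum of two tame vectors whose constants add up to $5t|v|$;
\item every $\eta_i$ is $2\sqrt r$-tame.
\end{itemize}
Fix the $\eta_i$ so that this holds for at least half of the indices $b$, and
discard the others.

For $y\in Y$, the coefficients of $\eta_1,\ldots,\eta_s$ in $(1-t)Sy$ have
modulus at most $|y|\le2^r$. Round them to $2^{-3r}\Z[\ii]$, and call the
resulting vector $v_y$. The rounding error satisfies
$n_1\le s2^{-3r}\cdot2e^r\sqrt r\le1$, so it is $1$-tame by
submultiplicativity. By binary expansion, $e^{\theta\cdot v_y}$ is a product of
at most $Csr$ of the functions
\begin{equation}\label{eq:features}
 \theta\mapsto\exp(\ii^l2^m\,\theta\cdot\eta_i),\qquad
 0\le l\le3,\quad|m|\le3r,\quad i\le s.
\end{equation}

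\textbf{Step 2} (\emph{multipliers}). For $\xi\in[0,L\Delta]^Y$, put
$$
 g_\xi(\theta)=\sum_{u\in Y}e^{\xi_u+\theta\cdot Ku-\bar u\cdot Ku/2},\qquad
 \ell_y(u)=\xi_u-\tfrac12\overline{(u-y)}\cdot K(u-y).
$$
Up to a constant factor,
$g_\xi(\bar y+\omega)=\sum_ua_ue^{\omega\cdot Ku}$ with $|a_u|=e^{\ell_y(u)}$.
Say that $\xi$ \emph{serves} $y$ if some $u$ has
$\ell_y(u)\ge\ell_y(u')+\Delta$ for all $u'\ne u$.

As in the clustering method of Miller, Peng and Xu \cite{MPX}, let the $\xi_u$
be independent exponential variables with mean $\Delta$. By lack of memory, a
margin $\Delta$ occurs at a given $y$ with probability at least $1/e$. Also,
each $\xi_u$ exceeds $L\Delta$ with probability $e^{-L}$. Since $|Y|\le3k$, we
can fix $L$ vectors $\xi\in[0,L\Delta]^Y$ such that each $y\in Y$ is served by
one of them.

\textbf{Step 3} (\emph{recovering the moments of $\tau_y$}). Fix $y\in Y$, one
of our vectors $\xi$ that serves it, and the maximizer $u$ of $\ell_y$. Let
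$$
 \zeta=y-Ku-v_y=K(y-u)+\big((1-t)Sy-v_y\big).
$$
Let $\exp_\Delta$ be the Taylor polynomial of the exponential of degree
$\Delta$, and write $\omega=\theta-\bar y$. A suitable constant multiple
$\Psi_y$ of $g_\xi(\theta)e^{\theta\cdot v_y}\exp_\Delta(\omega\cdot\zeta)$
satisfies, for all $b$ and $j$,
\begin{equation}\label{eq:moments}
 \int\omega^{\otimes j}\Psi_y\,d\sigma_b=\sum_{u'\in Y}\frac{a_{u'}}{a_u}
 \int\omega^{\otimes j}e^{\omega\cdot(K(u'-u)-\zeta)}
 \exp_\Delta(\omega\cdot\zeta)\,d\tau_y.
\end{equation}
Put $\Delta_{u'}=\max\{\Delta,\ell_y(u)-\ell_y(u')\}$. As
$\ell_y(u)\ge\ell_y(y)\ge0$, every $u'\in Y$ satisfies
$$
 \tfrac t4|u'-y|^2\le\xi_{u'}-\ell_y(u')\le L\Delta+\Delta_{u'}\le2L\Delta_{u'}.
$$
For complex $|x|\le2$, the vector $K(u'-u)+(x-1)\zeta$ is thus a sum of five
tame vectors with $\lambda^2\le CtL\Delta_{u'}$. For $j\le C_1r$, Lemma
\ref{lem:tame}(c) shows that
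$$
 F_{u'}(x)=\int\omega^{\otimes j}e^{\omega\cdot(K(u'-u)+(x-1)\zeta)}d\tau_y
$$
has norm at most $\sqrt{j!}\,e^{\Delta_{u'}/10}$ on this disc.

The integral on the right of \eqref{eq:moments} is the value at $x=1$ of the
Taylor polynomial of $F_{u'}$ of degree $\Delta$. By Cauchy's estimate, each
term with $u'\ne u$ has norm at most $2\sqrt{j!}\,e^{-9\Delta/10}$, and the term
with $u'=u$ is within $\sqrt{j!}\,2^{-\Delta}e^{\Delta/10}$ of $F_u(1)=m_j$.
Therefore
\begin{equation}\label{eq:recover}
 \bigg|\int\omega^{\otimes j}\Psi_y\,d\sigma_b-m_j\bigg|
 \le\sqrt{j!}\,e^{-\Delta/2}\qquad\text{for }j\le C_1r.
\end{equation}

\textbf{Step 4} (\emph{the functions $G_a$}). Let
$S_a=\{z:|x_a(z)|^2>e^{4L^{11}-\dist(z,Y)^2}\}$. As $\|x_a\|\le1$, we have
$\int_{S_a}e^{-\dist(z,Y)^2}dz\le e^{-4L^{11}}$. Lemma \ref{lem:centers} then
gives
$$
 \|H_b\one_{S_a}\|^2\le(2\alpha+e^{-3L^{11}})\|H_b\|^2\le(\delta^2/200)^2
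 \qquad\text{for all }a,b.
$$
Split $S_a^c$ according to the nearest point of $Y$. By \eqref{eq:local},
$$
 \int_{S_a^c}H_b\,\overline{x_a}\,dz
 =\sum_{y\in Y}\int\hat\tau_y\,e^{-\psi_y/2}\,w_{a,y}\,d\gamma,
$$
where the functions $w_{a,y}$ do not depend on $b$ and are bounded by
$e^{2L^{11}}$. Replace $\hat\tau_y(\eta)$ by
$\Pi_y(\eta)=\sum_{j\le C_1r}\eta^{\otimes j}\cdot m_j/j!$, and then replace
$m_j$ by its approximation \eqref{eq:recover}. By Lemma \ref{lem:tame}(d) and
\eqref{eq:psi}, the total change is at most
$$
 3k\,e^{2L^{11}}\big(e^{-r/10}+Cr\,e^{T^2-\Delta/2}\big)\le\delta^2/200.
$$
The resulting expression is $\int G_a\,d\sigma_b$, where $G_a$ is a sum over
$y$ of $\Psi_y$ times a polynomial of degree at most $C_1r$. Thus
\eqref{eq:test} holds with $c_a=0$.

Every $G_a$ is a polynomial of degree at most $n\le L^C$ in $D\le d+L^C$ fixed
functions: the coordinates of $\theta$, the $L$ functions $g_\xi$, and the
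functions \eqref{eq:features}. The space $\W$ of such polynomials satisfies
$\dim\W^j\le\binom{jn+D}{D}\le(en(1+j/D))^D$, and Theorem \ref{thm:rank}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Use Proposition \ref{prop:high} when $d$ exceeds the power of $L$ in its
exponent, and Proposition \ref{prop:low} otherwise. In both cases
\eqref{eq:packing} implies $M\le(L/\delta)^{Ckd}$. Together with Proposition
\ref{prop:low} itself, this gives
\begin{equation}\label{eq:final}
 M\le(2T\min\{d,\log2k\}/\delta)^{Ckd}.
\end{equation}

Now let $\delta\le\eps$ be as in the theorem. Since $h\le\sqrt2$, we may assume
$\eps\le\sqrt2$. Consider a class of Lemma \ref{lem:linear}, and fix a member
$g=f_\nu$. Suppose $f_{\nu_1},\ldots,f_{\nu_M}$ belong to this class and are
$\delta$-separated for $h$. Then the measures $(\nu_a-\nu)/(C\eps)$ satisfy
\eqref{eq:packing} with $k=2q$ and with $c\delta/\eps$ in place of $\delta$. A
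maximal separated set is a cover, so the theorem follows from \eqref{eq:final}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

The tensor $u^{\otimes\ell}$ distinguishes unit vectors $u$ at distance
$\ell^{-1/2}$, so each atom can contribute entropy $d\log\ell$ to the moment of
order $\ell$. We choose $\ell$ so that there is room for $q$ such contributions,
while fixing all lower moments costs only $O(qd)$.

\textbf{Step 1} (\emph{parameters}). Let $N_\ell(d)=\binom{d+\ell-1}{\ell}$, so
that $(d/\ell)^\ell\le N_\ell(d)\le d^\ell$. Let $\ell$ be least with
$N_\ell(d)\ge qd^{3/2}$. The hypotheses give
$$
 (\log d)^2\le(\log q)^{2/3}\le\ell\le\tfrac12\log q\le(d/2)^{1/10}.
$$
By minimality $N_\ell(d)\le qd^{5/2}$, so
$N_\ell(\lceil d/2\rceil)\le(2/3)^\ell N_\ell(d)<q$. Let $d'\in(d/2,d]$ be least
with $N_\ell(d')\ge q(d')^{3/2}$, and note that $N_\ell(d')\le2N_\ell(d'-1)$.
Mixtures on $\R^{d'}$ embed isometrically into mixtures on $\R^d$, so we may
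replace $d$ by $d'$. With $N=N_\ell(d)$, we then have
$$
 qd^{3/2}\le N\le2qd^{3/2},\qquad d^{\ell/2}\le q\le d^\ell,\qquad
 (\log q)^{2/3}\le\ell\le d^{1/10}.
$$
It suffices to show that $\dim\M_q\ge c\,qd\log\ell$.

\textbf{Step 2} (\emph{an exponential moment}). Let $P_\ell$ be the Gegenbauer
polynomial of the sphere $S^{d-1}$, normalized by $P_\ell(1)=1$. We recall some
standard facts \cite{Mul}. There is a Euclidean feature map $\Phi$ with
$\langle\Phi(u),\Phi(u')\rangle=P_\ell(u\cdot u')$. If $X$ is a coordinate of a
uniform point of $S^{d-1}$, then $\E P_\ell(X)=0$ and
$\E P_\ell(X)^2=1/(N-N_{\ell-2}(d))\le2/N$. If $V$ is a coordinate of a uniform
point of $S^{d-2}$, then
\begin{equation}\label{eq:laplace}
 P_\ell(x)=\E\big(x+\ii\sqrt{1-x^2}\,V\big)^\ell.
\end{equation}
The leading coefficient of $P_\ell$ is thus $\E(1+V)^\ell\le e^{\ell^2/d}\le2$.
The expansion of $x^\ell$ in Gegenbauer polynomials has nonnegative
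coefficients, so
\begin{equation}\label{eq:psd}
 (u\cdot u')^\ell-\tfrac12P_\ell(u\cdot u')
 \quad\text{is a positive semidefinite kernel.}
\end{equation}

Put $\lambda=\frac d8\log\frac\ell2$ and $a=d^{-1/2}$. By \eqref{eq:laplace},
$|P_\ell(x)|\le(x^2+(1-x^2)a)^{\ell/2}+2e^{-c\sqrt d}$. Hence
$\lambda|P_\ell(x)|\le1$ when $x^2\le a$. When $x^2>a$, we have
$x^2+(1-x^2)a\le y:=1-(1-x^2)^2$. Since
$y^{\ell/2}\log\frac\ell2\le\sum_{j\le\ell/2}y^j/j\le\log\frac1{1-y}$, it
follows that $e^{\lambda|P_\ell(x)|}\le e(1-x^2)^{-d/4}$. The density of $X$ is
at most $\sqrt d\,(1-x^2)^{(d-3)/2}$. Therefore
\begin{equation}\label{eq:mgf}
 \E e^{\lambda P_\ell(X)}\le1+\frac{2\lambda^2}N+C\sqrt d\,(1-a)^{d/4-3/2}
 \le1+\frac dq.
\end{equation}

\textbf{Step 3} (\emph{a packing}). Let $u_1,\ldots,u_q$ be independent and
uniform on $S^{d-1}$. Put $S=\sum_i\Phi(u_i)$ and
$m_j=\frac1q\sum_iu_i^{\otimes j}$. Call the configuration \emph{typical} if
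$$
 |S|^2\ge\frac q2,\qquad|m_\ell-\E m_\ell|^2\le\frac{10}q,\qquad
 \int e^{\lambda\langle S,\Phi(u)\rangle}du\le10e^d,
$$
where $du$ is the uniform probability measure. The variable $|S|^2$ has mean
$q$ and variance at most $4q^2/N$. By \eqref{eq:mgf} and the inequalities of
Chebyshev and Markov, a configuration is typical with probability at least
$\frac12$. If $S$ is typical and $S'$ comes from an independent configuration,
then
\begin{equation}\label{eq:smallball}
 \mathbf P\{\langle S,S'\rangle\ge q/4\mid S\}\le(10e^{d-\lambda/4})^q
 \le\ell^{-cqd}.
\end{equation}

There are $N\ell/d\le2q\ell\sqrt d$ monomials of degree less than $\ell$.
Classify configurations by the empirical means of these monomials, to precision
$q^{-3\ell}$. There are at most $\exp(Cq\ell^2\sqrt d\log q)\le e^{qd}$ classes,
so the typical configurations in some class have probability at least
$e^{-qd}/2$. Among them, take a maximal family with $\langle S,S'\rangle<q/4$
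for all distinct members. By \eqref{eq:smallball} it has at least $\ell^{cqd}$
members, as $\ell$ is large. Any two of them satisfy $|S-S'|^2\ge q/2$. By
\eqref{eq:psd} and the construction,
\begin{equation}\label{eq:tensors}
 \frac c{\sqrt q}\le|m_\ell-m_\ell'|\le\frac C{\sqrt q},\qquad
 |m_j-m_j'|\le d^{\ell/2}q^{-3\ell}\quad\text{for }j<\ell.
\end{equation}

\textbf{Step 4} (\emph{Hellinger distances}). To each member of the family
associate $f=\frac1q\sum_if_{u_i/q}\in\M_q$. Let
$\eps=q^{-\ell-1/2}/\sqrt{\ell!}$, and let $v=(f-f')/\phi$ for two distinct
members. Use \eqref{eq:hermite}, \eqref{eq:tensors}, and $|m_j-m_j'|\le2$ for
$j>\ell$. In the norms of $L^p(\phi)$, we obtain
$$
 c\eps\le\|v_\ell\|_2\le C\eps,\qquad
 \sum_{j\ne\ell}3^j\|v_j\|_2^2\le\eps^2.
$$
Thus $\|v\|_2\asymp\eps$ and $\|v\|_4^2\le C3^\ell\eps^2$. Every mixture $g$
whose means have norm at most $1/q$ satisfies
$\|\phi/g-1\|_2\le\|\phi/g\|_4\|g/\phi-1\|_4\le C/q$. Consequently
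$$
 \int\frac{(f-f')^2}{g}=\|v\|_2^2+O(3^\ell\eps^2/q)\asymp\eps^2.
$$
For $g=(f+f')/2$ the left side is comparable to $h(f,f')^2$. We have found
$\ell^{cqd}$ mixtures whose mutual distances all lie in $[c\eps,C\eps]$. Such a
set has at most $2^{C\dim\M_q}$ points, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:general}

In this section constants may depend on $f_0$, $f^\star$ and $T$, but not on
$q$, $\eps$ or $\delta$. Put $E=E_0+E_1+E_2$, $\eta=\delta/\eps$ and
$n=(d+1)q-1$.

\textbf{Step 1} (\emph{square roots}). Lift $\theta\in\Theta$ to the point
$\tilde\theta=(\theta,\sqrt{T^2-|\theta|^2})$ of the sphere of radius $T$. Along
any great circle of this sphere, $f_\theta(x)$ is a positive function of arc
length whose second derivative is bounded by $CE(x)f^\star(x)$. A positive
function $\varphi$ on $\R$ satisfies $(\varphi')^2\le2\varphi\sup|\varphi''|$.
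So $\sqrt{f_\theta/f^\star}$ is $C\sqrt E$-Lipschitz in $\tilde\theta$. By the
triangle inequality in $\ell^2$, any two mixtures satisfy
\begin{equation}\label{eq:sqrt}
 \big|\sqrt{f/f^\star}-\sqrt{f'/f^\star}\big|\le
 C\sqrt E\,\Big(\big|\sqrt\pi-\sqrt{\pi'}\big|
 +\max_j|\tilde\theta_j-\tilde\theta_j'|\Big),
\end{equation}
where $\sqrt\pi\in S^{q-1}$ is the vector of square roots of the weights. Hence
$(C/\eta)^n$ brackets of size $\eta$ cover the whole class. This proves the
bound when $\eps$ exceeds any fixed constant, so we assume that $\eps$ is small.

\textbf{Step 2} (\emph{local coordinates}). We use the local geometry theorem
\cite[Theorem 3.10]{GvH} in the following form. If $h(f,f^\star)\le\eps$, the
atoms of $f$ can be divided into groups $I_1,\ldots,I_{q^\star}$ such that
\begin{equation}\label{eq:lgt}
 \sum_i(|a_i|+|b_i|)+\sum_j\pi_j|z_j|^2\le C\eps,
\end{equation}
where $z_j=\theta_j-\theta_i^\star$ for $j\in I_i$,
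$a_i=\sum_{j\in I_i}\pi_j-\pi_i^\star$ and $b_i=\sum_{j\in I_i}\pi_jz_j$. (In
\cite{GvH}, the atoms outside fixed neighborhoods of the $\theta_i^\star$ form a
separate group of mass at most $C\eps$. We add them to $I_1$.) Taylor's formula
reads
\begin{equation}\label{eq:taylor}
 f-f^\star=\sum_i\bigg\{a_if_{\theta_i^\star}
 +b_i\cdot\nabla f_{\theta_i^\star}
 +\sum_{j\in I_i}\pi_j\int_0^1(1-t)\,
 z_j^{\otimes2}\cdot\nabla^2f_{\theta_i^\star+tz_j}\,dt\bigg\},
\end{equation}
with derivatives taken in $\theta$. In particular, $|f/f^\star-1|\le C\eps E$.

By \eqref{eq:lgt} and Markov's inequality, each group contains an atom with
$\pi_j\ge c/q$ and $|z_j|\le C\sqrt\eps$. Choose one in each group and call it
\emph{heavy}. For the other $q-q^\star$ atoms write
$$
 z_j=\sqrt\eps\tan(\alpha_j)\,u_j,\qquad\sqrt{\pi_j}=s_j\cos\alpha_j,
$$
with $0\le\alpha_j<\pi/2$ and $|u_j|=1$. By \eqref{eq:lgt}, $\sum s_j^2\le C$.

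\textbf{Step 3} (\emph{the partition}). For each $i$, we can partition $\Theta$
into $C\eta^{-d}$ cells on which $(\tilde\theta,u,\alpha)$ varies by at most
$\eta$. Indeed, near $\theta_i^\star$ we divide the directions into
$C\eta^{1-d}$ sets, and the radii into $C/\eta$ intervals on which the
increasing function $|z|+\alpha$ varies by at most $c\eta$. Away from
$\theta_i^\star$, all three quantities are Lipschitz in $\tilde\theta$.

Classify $f$ by the groups, the heavy indices, the cells of the other atoms, and
the vectors $(s_j)$ and $(a_i,b_i)_i/\eps$ to Euclidean precision $\eta$. As
$\sum a_i=0$, the number of classes is at most
$$
 C^q\eta^{-(d+1)(q-q^\star)}\,\eta^{-((d+1)q^\star-1)}=C^q\eta^{-n}.
$$
The heavy atom of group $i$ has weight $\pi$ and displacement $z$ given by
$$
 \pi=\pi_i^\star+a_i-\sum s_j^2\cos^2\alpha_j,\qquad
 \frac{\pi z}{\sqrt\eps}=\frac{b_i}{\sqrt\eps}
 -\sum s_j^2\cos\alpha_j\sin\alpha_j\,u_j,
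$$
where the sums run over the other atoms of the group. Both quantities vary by at
most $C\eta$ within a class. Subdivide the classes so that they vary by at most
$\eta/q$. This costs only a factor $(Cq)^{(d+1)q^\star}\le C^q$. As $\pi\ge c/q$,
both $\sqrt\pi$ and $z/\sqrt\eps$ now vary by at most $C\eta$.

\textbf{Step 4} (\emph{brackets}). Let $f,f'$ belong to one class. For the atoms
that are not heavy,
$\pi_jz_j^{\otimes2}=\eps s_j^2\sin^2\!\alpha_j\,u_j^{\otimes2}$. So
\eqref{eq:taylor} and \eqref{eq:sqrt} give, respectively,
$$
 |f-f'|/f^\star\le C\eps\eta\,(E+E_3),\qquad
 \big|\sqrt{f/f^\star}-\sqrt{f'/f^\star}\big|\le C\eta\sqrt E.
$$
Where $\eps E\le c$ we have $f\ge f^\star/2$, and we use the first bound.
Elsewhere we use the second, together with $\sqrt E\le C\eps E^{3/2}$. In both
cases
$$
 \big|\sqrt{f/f^\star}-\sqrt{f'/f^\star}\big|\le C\delta\,(E+E_3+E^{3/2}),
$$
and the function in parentheses lies in $L^2(f^\star)$. Each class is thus
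contained in a bracket of size $C\delta$. Rescaling $\delta$ proves the upper
bound.

\textbf{Step 5} (\emph{optimality}). The interior of $B(f^\star,\eps)$ contains
a mixture with $q$ distinct atoms of positive weight. Near it, the
parametrization is a $C^1$ map from an open subset of $\R^n$ into $L^1$. Its
differential is injective. Indeed, the functions $f_{\theta_j}$ and
$\partial_lf_{\theta_j}$ are linearly independent, as one sees from their
Fourier transforms near the origin. The map is therefore locally bi-Lipschitz
into $L^1$. Since $\|f-f'\|_{L^1}\le2h(f,f')$, we conclude that
$\liminf_{\delta\to0}\delta^nN(B(f^\star,\eps),\delta)>0$. \qed

\end{document}
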